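\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\example}{\noindent{\bf Example: }}
\newcommand{\remark}{\noindent{\bf Remark: }}
\newcommand{\remarks}{\noindent{\bf Remarks: }}
\newcommand{\hb}{\hfill$\square$\medskip}
\newcommand{\U}{{\sf U}}
\newcommand{\M}{{\sf M}}
\newcommand{\V}{{\sf V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\bf Reflections of the quantic monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reineke's quantic monoid is given by rank two relations attached to a Cartan
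matrix of finite type. He identified it with a monoid of generic extensions,
and its monoid ring with a twisted quantized enveloping algebra at $q=0$. We
give short proofs of both theorems in all types. A substitution on words,
imitating a reflection functor, shows directly from the presentation that the
elements of the monoid are counted by Kostant's partition function.
\end{abstract}

\section{Introduction}\label{intro}

In this paper, we give a new proof of the two main theorems of Reineke
\cite{Re2} on the quantic monoid $\U$. This monoid is attached to a Cartan
matrix of finite type with a totally ordered index set, and each of its
defining relations involves only two generators (Definition \ref{defu}). By
the Degeneration Theorem \ref{dqg}, its monoid ring is the specialization at
$q=0$ of a twisted form of the positive part of the quantized enveloping
algebra. By the Realization Theorem \ref{real}, it is the monoid of generic
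extensions of a Dynkin quiver with automorphism.\\[1ex]
The hard point in both theorems is that the given relations suffice. In
(\cite{Re2}, section 5), this is derived from a straightening rule, which is
reduced to rank two in several steps. The reduction analyses sub- and factor
representations of a minimal pair of representations, and it ends with
inspections of the root systems of types $A$, $D$, $E$ and of various
Auslander-Reiten quivers. We know of no other proof covering all
types.\\[1ex]
We count the elements of $\U$ instead. Let $z$ be the largest generator, and
put $c_j=-a_{zj}$. Every element of $\U$ is a power of $z$ followed by blocks
$jz^r$ with $0\leq r\leq c_j$. The substitution
$$jz^r\longmapsto z^{c_j-r}j$$
turns out to respect the relations if $z$ is made the smallest generator in
the target (Proposition \ref{refl}). For relations not containing $z$ this is
formal. For the others it is read off from a table with five rows. It follows
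that the generating series of $\U$, multiplied by
$\prod_{\alpha>0}(1-x^\alpha)$, is invariant under a Coxeter element, and so
equals $1$ (the Counting Theorem \ref{count}). This argument uses no
representations, and no case distinction beyond the one in the definition of
$\U$.\\[1ex]
After that, each of the two theorems only requires a surjective homomorphism.
For the Degeneration Theorem, the relations have to be verified at $q=0$. In
type $G_2$, this is a long calculation which is sketched in \cite{Re2}. In
terms of iterated $q$-commutators it becomes short enough to be given in
full.\\[2ex]
The closest earlier work is that of Wolf \cite{Wo}. He extends the reflection
functors of \cite{BGP} to flags of subrepresentations, and deduces that the
Hall algebra of a Dynkin quiver at $q=0$ is the monoid ring of the monoid of
generic extensions. That result makes no statement about defining relations.
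Our substitution is a counterpart of his reflection for words. It also copies
the action of Lusztig's symmetries on iterated commutators (\cite{Lu}, 38.1).
The new point is that it is well defined on the monoid given by generators and
relations. The use of Weyl group symmetry to determine a generating series is
borrowed from the usual proof of the denominator formula. The two comparison
homomorphisms and the final appeal to the PBW theorem are those of \cite{Re2},
but we assume no result of that paper. From \cite{Re1}, we take only the
existence and associativity of generic extensions, which are needed to state
Theorem \ref{real}.\\[2ex]
Section \ref{state} contains the definitions and statements. The reflection of
words is treated in section \ref{words}. Sections \ref{mon} and \ref{zero}
construct the homomorphisms to the monoid of generic extensions and to the
degenerate quantized enveloping algebra, respectively. The theorems are
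deduced in section \ref{proofs}.

\section{Statement of the results}\label{state}

Fix a Cartan matrix $C=(a_{ij})_{i,j\in I}$ of finite type, positive integers
$d_i$ with $d_ia_{ij}=d_ja_{ji}$, and a total order $\leq$ on $I$. We write $Q$
for the root lattice, $Q^+$ for the ${\bf N}$-span of the simple roots
$\alpha_i$, and $R^+$ for the set of positive roots. The simple reflections
are $\sigma_i(\alpha_j)=\alpha_j-a_{ij}\alpha_i$. Kostant's partition function
$\cP$ is defined by
$$\sum_{d\in Q^+}\cP(d)x^d=\prod_{\alpha\in R^+}(1-x^\alpha)^{-1}.$$

\begin{definition}[Quantic monoid, \cite{Re2}]\label{defu}
For $i\neq j$, let $L_{ij}$ be the following list:
$$\begin{array}{c|l}
(-a_{ij},-a_{ji})&L_{ij}\\ \hline
(0,0)&(0,1),(1,0)\\
(1,1)&(0,1),(1,1),(1,0)\\
(1,2)&(0,1),(1,2),(1,1),(1,0)\\
(2,1)&(0,1),(1,1),(2,1),(1,0)\\
(1,3)&(0,1),(1,3),(1,2),(1,2),(2,3),(1,1),(1,0)\\
(3,1)&(0,1),(1,1),(3,2),(2,1),(2,1),(3,1),(1,0)
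\end{array}$$
The monoid $\U=\U(C,\leq)$ is generated by $I$, with one relation
\begin{equation}\label{rel}
i^mj^ni^rj^s=i^{m+r}j^{n+s}
\end{equation}
for each $i<j$ and each pair of consecutive entries $(m,n),(r,s)$ of $L_{ij}$.
\end{definition}

The letter $i$ has weight $\alpha_i$, so that each $w\in\U$ has a weight
$|w|\in Q^+$. For $d\in Q^+$, let $(d)$ be the word of weight $d$ whose letters
are in weakly increasing order.\\[1ex]
\remarks We will use three features of the lists.
\begin{enumerate}
\item For each entry $(m,n)$ of $L_{ij}$, the vector $m\alpha_i+n\alpha_j$ is
a positive root.
\item The list $L_{ji}$ is $L_{ij}$ read backwards, with the coordinates
exchanged. Hence reversal of words turns the defining relations of
$\U(C,\leq)$ into those of $\U(C,\geq)$.
\item For $i<j$, the first relation coming from $L_{ij}$ says that $j$
commutes with $ij^{-a_{ji}}$, and the last one says that $i$ commutes with
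$i^{-a_{ij}}j$. We call these the Serre relations of $\U$.
\end{enumerate}

Let $\cU_v^+$ be the $Q^+$-graded algebra with generators $E_i$ of degree
$\alpha_i$ and relations
$$\sum_{p=0}^{1-a_{ij}}(-1)^p\genfrac{[}{]}{0pt}{}{1-a_{ij}}{p}_{v_i}
E_i^p\cdot E_j\cdot E_i^{1-a_{ij}-p}=0\qquad(i\neq j),$$
where $v_i=v^{d_i}$ and the brackets are the symmetric Gaussian binomial
coefficients \cite{Lu}. Put $q=v^2$. We take ${\bf Q}((v))$ as ground field, so
that it contains ${\bf Q}[[q]]$. Define a bilinear form on $Q$ by
\begin{equation}\label{euler}
\langle\alpha_i,\alpha_i\rangle=d_i,\qquad
\langle\alpha_i,\alpha_j\rangle=d_ia_{ij},\quad
\langle\alpha_j,\alpha_i\rangle=0\quad(i<j).
\end{equation}

\begin{definition}[\cite{Re2}]
The twisted product of homogeneous elements $x,y\in\cU_v^+$ is
$v^{-\langle|x|,|y|\rangle}x\cdot y$. Let $\cU_q^+$ be the
${\bf Q}[[q]]$-algebra generated by the $E_i$ under this product, and let
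$\cU_0^+=\cU_q^+/q\,\cU_q^+$.
\end{definition}

The first theorem to be proved is (\cite{Re2}, Theorem 2.4).

\begin{theorem}[Degeneration]\label{dqg}
The assignment $i\mapsto E_i$ defines an algebra isomorphism
${\bf Q}\U\rightarrow\cU_0^+$.
\end{theorem}

For the second one, let $\Gamma$ be a quiver whose underlying graph is a
disjoint union of diagrams of types $A$, $D$, $E$, and let $\gamma$ be an
automorphism of $\Gamma$. Take for $I$ the set of $\gamma$-orbits of vertices,
ordered so that each arrow leads from a smaller orbit to a larger one. Let
$d_i$ be the size of the orbit $i$, and let $-d_ia_{ij}$ be the number of arrows
between the orbits $i\neq j$. This defines a pair $(C,\leq)$, and every pair
arises in this way (see \cite{Lu}, 14.1).\\[1ex]
We consider finite dimensional representations of $\Gamma$ over an
algebraically closed field $K$. By \cite{Re1}, among the middle terms $X$ of
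exact sequences $0\rightarrow N\rightarrow X\rightarrow M\rightarrow0$ there
is, up to isomorphism, exactly one with $\dim\End(X)$ minimal. It is called
the generic extension $M*N$, and $*$ is associative on isomorphism classes.
Twisting by $\gamma$ is an exact autoequivalence, so it commutes with $*$.
Therefore the classes $[M]$ with $\gamma M\simeq M$ form a monoid
$\M=\M(\Gamma,\gamma)$. Let $S_i$ be the direct sum of the simple
representations at the vertices in $i$. The following is (\cite{Re2}, Theorems
2.5 and 5.1).

\begin{theorem}[Realization]\label{real}
The assignment $i\mapsto[S_i]$ defines a monoid isomorphism
$\U(C,\leq)\rightarrow\M(\Gamma,\gamma)$.
\end{theorem}

The straightening rule and the normal forms of (\cite{Re2}, Proposition 2.7
and Theorem 2.10) are consequences. Call a finite family of positive roots,
with repetitions allowed, compatible if $\langle\alpha,\beta\rangle\geq0$ for
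all members $\alpha,\beta$.

\begin{corollary}[Straightening and parametrization]\label{cor}$\;$
\begin{enumerate}
\item[(a)] Let $d$ and $e$ be the sums of compatible families $A$ and $B$,
respectively. If $\langle\beta,\alpha\rangle\geq0$ for all $\alpha\in A$ and
$\beta\in B$, then $(d)(e)=(d+e)$ in $\U$.
\item[(b)] Let $R^+=\mathcal{I}_1\sqcup\ldots\sqcup\mathcal{I}_k$, where
$\langle\alpha,\beta\rangle\geq0$ whenever $\alpha\in\mathcal{I}_a$,
$\beta\in\mathcal{I}_b$ and $a\leq b$. Then
$$f\longmapsto\Big(\sum_{\alpha\in\mathcal{I}_1}f(\alpha)\alpha\Big)\cdots
\Big(\sum_{\alpha\in\mathcal{I}_k}f(\alpha)\alpha\Big)$$
is a bijection from the set of functions $R^+\rightarrow{\bf N}$ to $\U$.
\end{enumerate}
\end{corollary}

In \cite{Re2}, the next statement results from Theorem \ref{real}. Here it is
proved first, and it supplies the injectivity in both theorems.

\begin{theorem}[Counting]\label{count}
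For each $d\in Q^+$, the monoid $\U$ has exactly $\cP(d)$ elements of weight
$d$.
\end{theorem}

Its proof rests on the following construction. Let $z$ be the largest element
of $I$, and put $c_j=-a_{zj}$ for $j\neq z$. Let $\leq'$ be the order which
agrees with $\leq$ on $I\setminus\{z\}$ and has $z$ as its smallest element.
Put $\U'=\U(C,\leq')$.

\begin{definition}\label{deft}
A block is a word $jz^r$ with $j\neq z$ and $0\leq r\leq c_j$. The blocks
freely generate a submonoid $F$ of the free monoid on $I$. Let $T$ be the
homomorphism from $F$ to the free monoid on $I$ given by
$T(jz^r)=z^{c_j-r}j$.
\end{definition}

Since $\sigma_z(\alpha_j+r\alpha_z)=\alpha_j+(c_j-r)\alpha_z$, we have
$|T(u)|=\sigma_z|u|$ for $u\in F$. Let $\V$ be the image of $F$ in $\U$, and
let $\V'$ be the image of $T(F)$ in $\U'$.

\begin{proposition}[Reflection]\label{refl}
Each element of $\U$ is uniquely of the form $z^hu$ with $h\in{\bf N}$ and
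$u\in\V$. Each element of $\U'$ is uniquely of the form $u'z^h$ with
$u'\in\V'$ and $h\in{\bf N}$. The map $T$ induces an isomorphism
$\V\rightarrow\V'$.
\end{proposition}

\example Take $I=\{1<2<3\}$ with $a_{12}=a_{21}=a_{32}=-1$, $a_{23}=-2$ and
$a_{13}=a_{31}=0$, as in the example of \cite{Re2}. The blocks are $1$, $2$,
$23$, and $T$ sends them to $1$, $32$, $2$. The only defining relation which is
not a Serre relation is $23223=22233$. Using $233=323$, we write it in blocks
as
$$23\cdot2\cdot23=2\cdot23\cdot23.$$
Its image under $T$ is $2322=3222$, which is a Serre relation of $\U'$.

\section{Reflection of words}\label{words}

This section proves Proposition \ref{refl}. We begin with a consequence of the
Serre relations, valid for any order on $I$.

\begin{lemma}\label{serre}
If $i<j$ and $s\geq-a_{ji}r$, then (\ref{rel}) holds in $\U$ for all $m,n$.
\end{lemma}

\proof Put $c=-a_{ji}$. Since $j$ commutes with $ij^c$, induction on $r$ gives
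$i^rj^{cr}=(ij^c)^r$. Hence $j$ commutes with $i^rj^s=(ij^c)^rj^{s-cr}$. \hb

Next, consider the following rewriting steps on words:
\begin{equation}\label{step}
jz^{c_j+1}\longrightarrow zjz^{c_j}\qquad(j\neq z).
\end{equation}
They are Serre relations, so they do not change the class of a word in $\U$.

\begin{lemma}\label{nf}
The steps (\ref{step}) transform any word $w$ into a unique word $z^hu$ with
$h\in{\bf N}$ and $u\in F$.
\end{lemma}

\proof Each step moves a letter $z$ to the left past a letter $j\neq z$, so the
process terminates. The words admitting no step are exactly the $z^hu$. Two
different occurrences of left hand sides of (\ref{step}) in a word are
disjoint, so the two steps can be performed in either order with the same
result. A terminating, locally confluent rewriting system has unique normal
forms by Newman's lemma \cite{Ne}. \hb

We call $z^hu$ the reduced form of $w$, and we put
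$$\Phi(w)=(h,T(u))\in{\bf N}\times\U'.$$
We will show that $\Phi(w)$ depends only on the class of $w$ in $\U$.

\begin{lemma}\label{free}
Let $y=j_1\cdots j_k$ be a word without the letter $z$, and put
$c(y)=c_{j_1}+\ldots+c_{j_k}$. Then
$$\Phi(yz^t)=\begin{cases}(t-c(y),\;y)&\text{if }t\geq c(y),\\
(0,\;z^{c(y)-t}y)&\text{if }0\leq t\leq c(y).\end{cases}$$
\end{lemma}

\proof Rewriting distributes the $t$ letters $z$ from right to left, leaving
$c_j$ of them behind each letter $j$ as long as the supply lasts. If
$t\geq c(y)$, the reduced form is
$z^{t-c(y)}(j_1z^{c_{j_1}})\cdots(j_kz^{c_{j_k}})$, which gives the first case.
Otherwise it is
$$u=j_1\cdots j_{l-1}\,(j_lz^r)\,(j_{l+1}z^{c_{j_{l+1}}})\cdots(j_kz^{c_{j_k}})$$
for some $l$ and some $r\leq c_{j_l}$. Then
$$T(u)=(z^{c_{j_1}}j_1)\cdots(z^{c_{j_{l-1}}}j_{l-1})\,z^{c_{j_l}-r}\,
j_l\cdots j_k.$$
By the Serre relations of $\U'$, the letter $z$ commutes with each $z^{c_j}j$.
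Passing these factors one at a time, from right to left, we collect all
letters $z$ at the front. \hb

The next lemma is the only place in this section where the middle entries of
the lists matter. Let $j\neq z$ with $c=-a_{zj}>0$, and put $c'=-a_{jz}$.
Delete the first entry of $L_{jz}$, and replace every other entry $(m,n)$ by
$(cm-n,m)$. The resulting list $L'$ is
$$\begin{array}{c|l}
(c,c')&L'\\ \hline
(1,1)&(0,1),(1,1)\\
(1,2)&(0,1),(1,2),(1,1)\\
(2,1)&(0,1),(1,1),(2,1)\\
(1,3)&(0,1),(1,3),(1,2),(1,2),(2,3),(1,1)\\
(3,1)&(0,1),(1,1),(1,1),(3,2),(2,1),(3,1)
\end{array}$$

\begin{lemma}\label{table}
If $(m,n),(r,s)$ are consecutive in $L'$ and $1\leq e\leq r$, then
$z^mj^nz^ej^s=z^{m+e}j^{n+s}$ in $\U'$.
\end{lemma}

\proof If $c'e\leq s$, this is Lemma \ref{serre} for $\U'$. So let $c'e>s$. We
claim that $(m,n),(e,s)$ are then consecutive in $L_{zj}$, so that the
assertion is a defining relation of $\U'$. In the first four rows, $c'e>s$
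forces $e=r$, and $L'$ is $L_{zj}$ without its last entry. In the last row, the
pairs $(m,n),(e,s)$ with $e>s$ are
$$(1,1),(3,2);\qquad(3,2),(2,1);\qquad(2,1),(2,1);\qquad(2,1),(3,1).$$
These four pairs are consecutive in $L_{zj}$. \hb

\remark The third of these pairs shows how the repeated entry in the lists of
type $G_2$ enters.

\begin{lemma}\label{welldef}
Words which are equal in $\U$ have the same image under $\Phi$.
\end{lemma}

\proof Let $y_1=y_2$ be a defining relation of $\U$. We have to show that
$\Phi(wy_1w')=\Phi(wy_2w')$ for all words $w,w'$. It is enough to prove
\begin{equation}\label{goal}
\Phi(y_1z^t)=\Phi(y_2z^t)\qquad\text{for all }t\geq0.
\end{equation}
Indeed, let $z^tu$ be the reduced form of $w'$. By (\ref{goal}), the words
$y_1z^t$ and $y_2z^t$ have reduced forms $z^hu_1$ and $z^hu_2$ with
$T(u_1)=T(u_2)$ in $\U'$. If $z^gu_0$ is the reduced form of $wz^h$, then
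$wy_1w'$ and $wy_2w'$ have reduced forms $z^gu_0u_1u$ and $z^gu_0u_2u$. These
have the same image under $\Phi$, because $T$ is multiplicative.\\[1ex]
Suppose first that the relation does not contain $z$. Then $c(y_1)=c(y_2)$,
and $y_1=y_2$ is also a relation of $\U'$. So (\ref{goal}) follows from Lemma
\ref{free}.\\[1ex]
Otherwise the relation comes from a list $L_{jz}$. The first relation of this
list is the step (\ref{step}), for which (\ref{goal}) is clear. Any other one
reads
$$y_1=j^mz^nj^rz^s,\qquad y_2=j^{m+r}z^{n+s},$$
where, with $c=c_j$, the entries $(cm-n,m),(cr-s,r)$ are consecutive in $L'$.
In particular, $n\leq cm$. If $s+t\geq cr$, then both $y_1z^t$ and $y_2z^t$
rewrite to $j^mz^{n+s+t-cr}(jz^c)^r$, so they have the same reduced form. If
not, put $e=cr-s-t$, so that $1\leq e\leq cr-s$. The reduced forms of $j^mz^n$
and $j^rz^{s+t}$ lie in $F$, hence their product is the reduced form of
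$y_1z^t$. Lemma \ref{free} now gives
$$\Phi(y_1z^t)=(0,\;z^{cm-n}j^mz^ej^r),\qquad
\Phi(y_2z^t)=(0,\;z^{cm-n+e}j^{m+r}).$$
These agree by Lemma \ref{table}. \hb

\noindent{\bf Proof of Proposition \ref{refl}:} By Lemma \ref{nf}, each element
of $\U$ is represented by a word $z^hu$ with $u\in F$. By Lemma \ref{welldef},
for $u_1,u_2\in F$ we have
$$z^{h_1}u_1=z^{h_2}u_2\text{ in }\U\quad\Longrightarrow\quad
h_1=h_2\text{ and }T(u_1)=T(u_2)\text{ in }\U'.$$
Apply these two facts to the order opposite to $\leq'$. Its largest element is
$z$, and moving $z$ to the bottom gives the order opposite to $\leq$. Now
reverse all words. Reversal takes $F$ to $T(F)$, and it turns $T$ into the
substitution $z^rj\mapsto jz^{c_j-r}$, which is inverse to $T$. We find that
each element of $\U'$ is represented by a word $T(u)z^h$ with $u\in F$, and
that
$$T(u_1)z^{h_1}=T(u_2)z^{h_2}\text{ in }\U'\quad\Longrightarrow\quad
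h_1=h_2\text{ and }u_1=u_2\text{ in }\U.$$
For $h_1=h_2=0$, the two implications say that $T$ induces an isomorphism
$\V\rightarrow\V'$. Given this, they are the two uniqueness statements. \hb

\section{The monoid of generic extensions}\label{mon}

Let $(\Gamma,\gamma)$ be as in Theorem \ref{real}. We identify $Q^+$ with the
set of $\gamma$-fixed dimension vectors, so that $S_i$ has dimension vector
$\alpha_i$. A representation $M$ is called rigid if $\Ext^1(M,M)=0$. We need
four standard facts; see \cite{Br} for the first two, (\cite{ARS}, VIII) for
the third, and (\cite{Hu}, section 2) for the last.
\begin{enumerate}
\item[(Q1)] For representations $M,N$, the map
$$\delta_{M,N}:\bigoplus_x\Hom_K(M_x,N_x)\rightarrow
\bigoplus_{\rho:x\rightarrow y}\Hom_K(M_x,N_y)$$
sending $(f_x)$ to $(f_yM_\rho-N_\rho f_x)$ has kernel $\Hom(M,N)$ and cokernel
$\Ext^1(M,N)$. So if $M,N$ have dimension vectors $d,e\in Q^+$, then
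$\dim\Hom(M,N)-\dim\Ext^1(M,N)=\langle d,e\rangle$.
\item[(Q2)] Up to isomorphism, there is exactly one rigid representation
$M(d)$ of each dimension vector $d$. Its orbit under the base change group
$G_d$ is open in the affine space $R_d$ of representations of dimension vector
$d$.
\item[(Q3)] Taking dimension vectors is a bijection from the isomorphism
classes of indecomposables to the positive roots of $\Gamma$. Writing
$X\preceq Y$ if there is a chain of non-zero maps between indecomposables from
$X$ to $Y$ defines a partial order on these classes, and $\Ext^1(Y,X)\neq0$
implies $X\prec Y$.
\item[(Q4)] Summation over an orbit is a bijection from the $\gamma$-orbits of
positive roots of $\Gamma$ to $R^+$.
\end{enumerate}
For $\beta\in R^+$, let $V_\beta$ be the direct sum of the indecomposables in
the corresponding $\gamma$-orbit. By the Krull-Schmidt theorem, the elements
of $\M$ are the classes $[\bigoplus_\beta V_\beta^{f(\beta)}]$, one for each
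function $f:R^+\rightarrow{\bf N}$. In particular, $\M$ has exactly $\cP(d)$
elements of dimension vector $d$.

\begin{lemma}\label{order}
There is an enumeration $\beta_1,\ldots,\beta_\nu$ of $R^+$ such that
$\Ext^1(V_{\beta_a},V_{\beta_b})=0$ for $a\leq b$. In particular,
$V_\beta\simeq M(\beta)$. Moreover, $\langle\alpha,\beta\rangle\geq0$ implies
$\Ext^1(V_\alpha,V_\beta)=0$ for $\alpha,\beta\in R^+$.
\end{lemma}

\proof The length of a longest $\prec$-chain ending in a given indecomposable
is constant on $\gamma$-orbits. List the orbits so that this length increases
weakly. By (Q3), $\Ext^1(V_{\beta_a},V_{\beta_b})\neq0$ forces $a>b$. In that
case $\Hom(V_{\beta_a},V_{\beta_b})=0$, again by (Q3), and so
$\langle\beta_a,\beta_b\rangle<0$. \hb

The next lemma is well known (compare \cite{Sc}, Theorem 3.3, and \cite{Re2},
Proposition 4.7). We include a direct proof.

\begin{lemma}\label{rigid}
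If $\Ext^1(M(e),M(d))=0$, then $M(d)*M(e)\simeq M(d+e)$.
\end{lemma}

\proof Put $M=M(d)$, $N=M(e)$ and $X=N\oplus M\in R_{d+e}$. The map
$\delta_{X,X}$ is the direct sum of $\delta_{M,M}$, $\delta_{N,N}$,
$\delta_{N,M}$ and $\delta_{M,N}$, and the first three are surjective. Let
$Z\subset R_{d+e}$ be the target of the fourth. The morphism
$$G_{d+e}\times Z\rightarrow R_{d+e},\qquad(g,\zeta)\mapsto g\cdot(X+\zeta)$$
has differential $(f,\zeta)\mapsto\delta_{X,X}(f)+\zeta$ at $(1,0)$, which is
surjective. So the morphism is dominant, and its image meets the open orbit.
Each $X+\zeta$ is an extension of $M$ by $N$, hence so is $M(d+e)$. By (Q1), it
has an endomorphism ring of smallest possible dimension. \hb

\begin{proposition}\label{eta}
The assignment $i\mapsto[S_i]$ defines a surjective homomorphism
$\eta:\U\rightarrow\M$, which sends $(d)$ to $[M(d)]$ for all $d\in Q^+$.
\end{proposition}

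\proof First define $\eta$ on words. Let $d\neq0$, and let $i$ be the first
letter of $(d)$, so that $(d)=i\cdot(d-\alpha_i)$. No arrow leads from the
support of $d$ to a vertex in $i$. By (Q1), we get $S_i\simeq M(\alpha_i)$ and
$\Ext^1(M(d-\alpha_i),S_i)=0$. Lemma \ref{rigid} and induction show that $\eta$
sends $(d)$ to $[M(d)]$.\\[1ex]
The relation (\ref{rel}) reads $(\beta)(\beta')=(\beta+\beta')$ for the roots
$\beta=m\alpha_i+n\alpha_j$ and $\beta'=r\alpha_i+s\alpha_j$. Inserting the
entries of $L_{ij}$ into
$$\langle\beta',\beta\rangle=d_irm+d_jsn+d_ia_{ij}rn$$
gives $0$ if $\beta\neq\beta'$, and a positive number if $\beta=\beta'$. So
$\eta$ respects the relation, by Lemmas \ref{order} and \ref{rigid}.\\[1ex]
Finally, $M*N\simeq M\oplus N$ whenever $\Ext^1(M,N)=0$. By Lemma \ref{order},
the word $(\beta_1)^{f(\beta_1)}\cdots(\beta_\nu)^{f(\beta_\nu)}$ is therefore
mapped to $[\bigoplus_\beta V_\beta^{f(\beta)}]$. Thus $\eta$ is surjective.
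\hb

\section{The defining relations at $q=0$}\label{zero}

In this section, juxtaposition denotes the twisted product, and a dot denotes
the original product of $\cU_v^+$. We prove:

\begin{proposition}\label{theta}
The elements $E_i$ of $\cU_0^+$ satisfy the defining relations of $\U$.
\end{proposition}

Fix $i<j$. Reversing the order of $I$ transposes the form (\ref{euler}). So the
anti-automorphism of $\cU_v^+$ fixing the generators induces an
anti-isomorphism between the algebras $\cU_q^+$ for the two orders. Since
reversal of words also matches the defining relations, we may assume
$a_{ij}\in\{0,-1\}$. Put $c=-a_{ji}$ and $t=q^{d_j}$.\\[1ex]
For homogeneous $x\in\cU_q^+$, let $n(x)$ be the coefficient of $\alpha_j$ in
$|x|$. Define a linear map $D$ by $D(x)=xE_j-t^{n(x)}E_jx$. It satisfies
$D(xy)=xD(y)+t^{n(y)}D(x)y$. Put $X_r=D^r(E_i)$, and abbreviate
$X_{k_1}\cdots X_{k_l}$ to $[k_1\ldots k_l]$. Then
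\begin{equation}\label{leibniz}
D[r,s]=[r,s+1]+t^s[r+1,s].
\end{equation}

\begin{lemma}\label{qserre}
We have $X_{c+1}=0$. If $c>0$, then also $[01]=t^c[10]$.
\end{lemma}

\proof By (\ref{euler}), we have
$X_{r+1}=v_j^{c-r}(X_r\cdot E_j-v_j^{2r-c}E_j\cdot X_r)$. The operators
$\lambda$ and $\rho$ of untwisted left and right multiplication by $E_j$
commute, so the Gaussian binomial formula gives
$$\prod_{r=0}^c(\rho-v_j^{2r-c}\lambda)=
\sum_{p=0}^{c+1}(-1)^p\genfrac{[}{]}{0pt}{}{c+1}{p}_{v_j}\lambda^p\rho^{c+1-p}.$$
This operator kills $E_i$ by a defining relation of $\cU_v^+$, so $X_{c+1}=0$.
If $c>0$, then $d_i=cd_j$ and $X_1=v_iE_i\cdot E_j-E_j\cdot E_i$. Hence
$[01]-t^c[10]=E_i\cdot X_1-v_iX_1\cdot E_i$ equals
$$v_i\big(E_i\cdot E_i\cdot E_j-(v_i+v_i^{-1})E_i\cdot E_j\cdot E_i
+E_j\cdot E_i\cdot E_i\big),$$
which is zero. \hb

\begin{lemma}\label{vanish}
The following products vanish in $\cU_0^+$: the $[0r]$ for $0<r\leq c$, the
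$[rc]$ for $0\leq r<c$, and, if $c=3$, also $[112]$ and $[122]$.
\end{lemma}

\proof For $c\leq1$, Lemma \ref{qserre} suffices. Otherwise we apply $D$
repeatedly to $[01]=t^c[10]$, using (\ref{leibniz}) and $X_{c+1}=0$. Scalar
factors may be cancelled, since $\cU_q^+$ is torsion free. For $c=2$, we obtain
$$[02]+(t-t^2)[11]=t^2[20],\qquad[12]=t^2[21],$$
where $t$ was cancelled in the second equation. For $c=3$, we obtain
\begin{align*}
{}[02]+(t-t^3)[11]&=t^3[20],\\
{}[03]+(t+t^2-t^3)[12]+(t^2-t^3-t^4)[21]&=t^3[30],\\
(1+t)[13]+(t-t^4)[22]&=t^3(1+t)[31],\\
{}[23]&=t^3[32],
\end{align*}
where $t$ was cancelled in the third equation and $t+t^3$ in the fourth. This
settles the products of two factors.\\[1ex]
Now let $c=3$, and calculate modulo the ideal $t^3\cU_q^+$. The equations above
give $[01]\equiv0\equiv[23]$, $[02]\equiv at[11]$ and $[13]\equiv bt[22]$ for
certain units $a,b$ of ${\bf Q}[[q]]$. Therefore
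$$0\equiv[013]\equiv bt[022]\equiv abt^2[112],\qquad
0\equiv[023]\equiv at[113]\equiv abt^2[122].$$
Cancelling $abt^2$ shows that $[112]$ and $[122]$ lie in $t\,\cU_q^+$. \hb

\noindent{\bf Proof of Proposition \ref{theta}:} We work in $\cU_0^+$. Here
$X_0E_j=E_jX_0+X_1$ and $X_kE_j=X_{k+1}$ for $k>0$, so induction on $s$ gives
$$E_iE_j^s=\sum_{k=0}^{\min(s,c)}E_j^{s-k}X_k.$$
Apply this to each factor $E_i$ of a monomial, from right to left. The result
for $E_i^{m+r}E_j^{n+s}$ is
$$\sum_kE_j^{n+s-|k|}[k_1\ldots k_{m+r}],$$
where $k$ runs over the sequences in $\{0,\ldots,c\}$ of length $m+r$ with sum
$|k|\leq n+s$. The result for $E_i^mE_j^nE_i^rE_j^s$ is the part of this sum in
which the last $r$ terms of $k$ add up to at most $s$. It remains to show that
$[k_1\ldots k_{m+r}]=0$ whenever
$$|k|\leq n+s\qquad\text{and}\qquad k_{m+1}+\ldots+k_{m+r}>s.$$
For the first pair $(0,1),(1,c)$ of $L_{ij}$, there is no such sequence. For
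the other pairs, the sequences are as follows:
$$\begin{array}{c|c|l}
c&(m,n),(r,s)&k\\ \hline
1,2,3&(1,1),(1,0)&01\\
2&(1,2),(1,1)&02,\ 12\\
3&(1,3),(1,2)&03,\ 13,\ 23\\
3&(1,2),(1,2)&03,\ 13\\
3&(1,2),(2,3)&013,\ 022,\ 023,\ 031,\ 032,\ 113,\ 122,\ 131\\
3&(2,3),(1,1)&002,\ 003,\ 012,\ 013,\ 022,\ 102,\ 103,\ 112
\end{array}$$
Each of these products has one of the products of Lemma \ref{vanish} as a
factor. \hb

\section{Proofs of the statements of section \ref{state}}\label{proofs}

Proposition \ref{refl} was proved in section \ref{words}, and it is the only
ingredient of the first proof below.\\[2ex]
{\bf Proof of Theorem \ref{count}:} We use formal sums $\sum_{d\in Q}n_dx^d$
with integer coefficients. They form a module over the group ring of $Q$, and
the Weyl group acts compatibly on both. Put
$$G_\leq=\prod_{\alpha\in R^+}(1-x^\alpha)\sum_{w\in\U(C,\leq)}x^{|w|}.$$
This sum is supported in $Q^+$ and has constant term $1$. We have to show that
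$G_\leq=1$. By the two factorizations in Proposition \ref{refl},
$$G_\leq=\prod_{\alpha\in R^+\setminus\{\alpha_z\}}(1-x^\alpha)
\sum_{u\in\V}x^{|u|},\qquad
G_{\leq'}=\prod_{\alpha\in R^+\setminus\{\alpha_z\}}(1-x^\alpha)
\sum_{u'\in\V'}x^{|u'|}.$$
The reflection $\sigma_z$ permutes $R^+\setminus\{\alpha_z\}$, and the
bijection $T:\V\rightarrow\V'$ acts on weights by $\sigma_z$. Hence
$G_{\leq'}=\sigma_zG_\leq$.\\[1ex]
Let $I=\{i_1<\ldots<i_n\}$. Moving the largest element to the bottom $n$ times
restores the original order. So $G_\leq$ is fixed by the Coxeter element
$\tau=\sigma_{i_1}\cdots\sigma_{i_n}$. Since $\sigma_i$ changes only the
coefficient of $\alpha_i$, a vector fixed by $\tau$ is fixed by all $\sigma_i$,
and so is zero because $C$ is non-singular. Now let $d$ lie in the support of
$G_\leq$. Its $\tau$-orbit is finite and contained in $Q^+$. The sum of this
orbit is fixed by $\tau$, hence zero. This forces $d=0$. \hb

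\noindent{\bf Proof of Theorem \ref{dqg}:} Proposition \ref{theta} yields a
surjective homomorphism of graded algebras ${\bf Q}\U\rightarrow\cU_0^+$. The
${\bf Q}[[q]]$-module $(\cU_q^+)_d$ is finitely generated and torsion free,
hence free, and its rank is $\dim_{\bf Q}(\cU_0^+)_d$. A basis of it spans
$(\cU_v^+)_d$ over ${\bf Q}((v))$. The latter space has dimension $\cP(d)$ by
the PBW theorem (\cite{Lu}, Corollary 40.2.2). Using Theorem \ref{count}, we
get
$$\dim_{\bf Q}(\cU_0^+)_d\geq\cP(d)=\dim_{\bf Q}({\bf Q}\U)_d.$$
So the surjection is bijective in each degree. \hb

\noindent{\bf Proof of Theorem \ref{real}:} By Proposition \ref{eta}, the
homomorphism $\eta$ maps the elements of $\U$ of weight $d$ onto the elements
of $\M$ of dimension vector $d$. Both sets have $\cP(d)$ elements, by Theorem
\ref{count} and the beginning of section \ref{mon}. \hb

\noindent{\bf Proof of Corollary \ref{cor}:} In (a), Lemma \ref{order} shows
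that $\bigoplus_{\alpha\in A}V_\alpha$ and $\bigoplus_{\beta\in B}V_\beta$ are
rigid, hence isomorphic to $M(d)$ and $M(e)$, and that $\Ext^1(M(e),M(d))=0$.
By Lemma \ref{rigid} and Proposition \ref{eta}, the elements $(d)(e)$ and
$(d+e)$ have the same image under the isomorphism $\eta$.\\[1ex]
In (b), put $N_a=\bigoplus_{\alpha\in\mathcal{I}_a}V_\alpha^{f(\alpha)}$. Lemma
\ref{order} gives $\Ext^1(N_a,N_b)=0$ for $a\leq b$. So $\eta$ maps the element
attached to $f$ to
$[N_1]*\ldots*[N_k]=[\bigoplus_\alpha V_\alpha^{f(\alpha)}]$. Each element of
$\M$ arises in this way from exactly one $f$. \hb

\begin{thebibliography}{BGP}

\bibitem[ARS]{ARS} M.~Auslander, I.~Reiten, S.~O.~Smal\o: {\it Representation
theory of Artin algebras.} Cambridge University Press, 1995.

\bibitem[BGP]{BGP} I.~N.~Bernstein, I.~M.~Gelfand, V.~A.~Ponomarev: {\it
Coxeter functors and Gabriel's theorem.} Russian Math.~Surveys 28 (1973),
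no.~2, 17--32.

\bibitem[Br]{Br} M.~Brion: {\it Representations of quivers.} In: Geometric
methods in representation theory I, S\'emin.~Congr.~24, Soc.~Math.~France,
2012.

\bibitem[Hu]{Hu} A.~Hubery: {\it Quiver representations respecting a quiver
automorphism: a generalisation of a theorem of Kac.} J.~London Math.~Soc.~69
(2004), 79--96. arXiv:math/0203195.

\bibitem[Lu]{Lu} G.~Lusztig: {\it Introduction to quantum groups.}
Birkh\"auser, 1993.

\bibitem[Ne]{Ne} M.~H.~A.~Newman: {\it On theories with a combinatorial
definition of ``equivalence''.} Ann.~of Math.~43 (1942), 223--243.

\bibitem[Re1]{Re1} M.~Reineke: {\it Generic extensions and multiplicative bases
of quantum groups at $q=0$.} Represent.~Theory 5 (2001), 147--163.

\bibitem[Re2]{Re2} M.~Reineke: {\it The quantic monoid and degenerate quantized
enveloping algebras.} arXiv:math/0206095.

\bibitem[Sc]{Sc} A.~Schofield: {\it General representations of quivers.}
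Proc.~London Math.~Soc.~65 (1992), 46--64.

\bibitem[Wo]{Wo} S.~Wolf: {\it A geometric version of BGP reflection functors.}
arXiv:0908.4244.

\end{thebibliography}

\end{document}
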